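\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[colorlinks]{hyperref}

\newcommand{\id}{\mathds{1}}
\newcommand{\SD}{S_{\mathrm{D}}}
\newcommand{\SX}{S_{\mathrm{X}}}
\newcommand{\SR}{S_{\mathrm{R}}}
\newcommand{\SI}{S_{\mathrm{I}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\begin{document}

\title{Resolving Imaginary Coordinates: Complete Spectral Constraints on the Real and Imaginary Parts of a Quantum State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positivity ties the imaginary part of a density matrix to its real part. Morelli, Llorens and Siewert determined the resulting constraints on three Hilbert--Schmidt lengths and found that they depend on the parity of the dimension. We solve the problem for the full spectra. For every dimension and every bound on the rank, we give necessary and sufficient inequalities for the existence of a state with prescribed diagonal, prescribed spectrum of the real part and prescribed spectrum of the imaginary part. They are multiplicative Horn inequalities in which the eigenvalues of the real part enter alternately. We deduce the exact range of every unitarily invariant norm of the imaginary part, and all relations between the ordinary and symplectic spectra of a positive definite matrix. We also determine the three-dimensional model of the states of bounded rank, which has a new conical boundary.
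\end{abstract}

\section{Introduction}

Complex amplitudes have been part of quantum theory since its formulation, but the attempt to say quantitatively what they contribute is recent. Real Hilbert spaces with the usual tensor product do not reproduce all correlations in quantum networks~\cite{Renou}, and the imaginary part of a density matrix has become the subject of a resource theory~\cite{Hickey,Wu}. Behind these developments lies an elementary question about the state space: which imaginary parts can accompany a given real part?

Morelli, Llorens and Siewert~\cite{MLS} answered it at the level of lengths. They described a state by the Hilbert--Schmidt norms of its diagonal, real off-diagonal and imaginary components, found all constraints on these three numbers, and observed that odd dimensions require an additional one. Later work relates imaginarity measures to mixedness~\cite{ChenFei} and to the real part of the state~\cite{Liu}, again through a few scalar quantities. In matrix theory, the relation between the spectrum of a Hermitian matrix and that of its real part is known~\cite{OShea,Paradan}, but it does not describe the spectrum of the imaginary part. The closest spectral bounds we know are those of Bhatia and Jain for symplectic eigenvalues~\cite{BhatiaJain}. In our language they are necessary conditions for states whose rank is half that of their real part.

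In this article we replace the three lengths by the whole diagonal and the whole spectra of the real and imaginary parts, and we also keep track of the rank. Proposition~\ref{prop:upper} bounds the imaginary spectrum from above, and Proposition~\ref{prop:lower} shows that a bound on the rank forces reciprocal inequalities from below. Our main result, Proposition~\ref{prop:complete}, states that these two families, together with majorization of the diagonal, are the only constraints. The model of Ref.~\cite{MLS} is a three-dimensional image of the case without a rank bound. In Proposition~\ref{prop:model} we find its counterpart for every rank.

The proofs rest on the solution of Horn's problem on the eigenvalues of a sum of Hermitian matrices~\cite{Klyachko1,KT,FultonSurvey}. The alternating index pattern of our inequalities was discovered by Fomin, Fulton, Li and Poon in an additive problem on off-diagonal blocks~\cite{FFLP}, and we use their combinatorial lemma. That a rank bound produces a second, reversed family of Horn inequalities was shown by Buch for sums of Hermitian matrices~\cite{Buch}.

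\section{Notation}

Following Ref.~\cite{MLS}, we write a state in dimension $d\ge2$ as
\begin{align}
 \rho=\frac1d(\id+D+X+I)=\frac1d(R+I)\ ,
\end{align}
with $D$ diagonal, $X$ real and off-diagonal, and $I$ purely imaginary. We put $\SD=(\Tr D^2/d)^{1/2}$, define $\SX$ and $\SI$ in the same way, and let $\SR=(\SD^2+\SX^2)^{1/2}$. The result of Ref.~\cite{MLS} is that the attainable lengths are exactly those with
\begin{subequations}\label{eq:MLS}
\begin{align}
 \SR^2+\SI^2&\le d-1\ ,\\
 \SI^2&\le1+\SR^2\ ,\label{eq:MLSquad}\\
 \sqrt d\,\SI&\le\sqrt{d-1}+\SR\qquad\text{if $d$ is odd and }\SR\le1/\sqrt{d-1}\ .\label{eq:MLSlin}
\end{align}
\end{subequations}

We use finer coordinates $(p,r,a)$. Write $d=2m+\epsilon$ with $\epsilon\in\{0,1\}$. The vector $p$ is the diagonal of $R$, and the \emph{real spectrum} $r_1\ge\dots\ge r_d\ge0$ lists the eigenvalues of $R$. Since $I^T=-I$, the eigenvalues of $I$ are $\pm a_1,\dots,\pm a_m$, with one further zero if $d$ is odd. We call $a_1\ge\dots\ge a_m\ge0$ the \emph{imaginary spectrum}. The lengths are recovered from
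\begin{align}\label{eq:lengths}
 \SD^2=\frac1d\sum_j(p_j-1)^2\ ,\qquad
 \SR^2=\frac1d\sum_j(r_j-1)^2\ ,\qquad
 \SI^2=\frac2d\sum_l a_l^2\ .
\end{align}

Let $n$ be the rank of $R$. Both $R+I=d\rho$ and $R-I=d\rho^T$ are positive semidefinite, so both vanish on the kernel of their sum $2R$. Hence $\rho$ has rank at most $n$, and
\begin{align}\label{eq:C}
 I=R^{1/2}CR^{1/2}\ ,\qquad -\id\le C\le\id\ ,
\end{align}
where $C$ is a purely imaginary Hermitian matrix acting on the support of $R$.

We next fix the notation for Horn's inequalities~\cite{FultonSurvey}. Eigenvalues and singular values $\sigma_j$ are listed in decreasing order. A set $J=\{j_1<\dots<j_t\}$ defines the partition $\lambda(J)=(j_t-t,\dots,j_1-1)$. Let $\mathcal T_m$ be the set of triples $(J,K,L)$ of subsets of $\{1,\dots,m\}$, of a common size $1\le t\le m$, for which the Littlewood--Richardson coefficient $c_{\lambda(J)\lambda(K)}^{\lambda(L)}$ is nonzero. Examples are $(\{j\},\{k\},\{j+k-1\})$ and $J=K=L=\{1,\dots,t\}$, and clearly $\mathcal T_m\subset\mathcal T_{m+1}$. We need four published results, in which all matrices are $m\times m$.

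\begin{itemize}
\item[(H1)] Hermitian matrices $A,B,H$ with spectra $\alpha,\beta,\gamma$ and $H\le A+B$ exist if and only if $\sum_{l\in L}\gamma_l\le\sum_{j\in J}\alpha_j+\sum_{k\in K}\beta_k$ for all $(J,K,L)\in\mathcal T_m$~\cite{FultonMaj}.

\item[(H2)] There are Hermitian matrices with spectra $\alpha^{(1)},\dots,\alpha^{(s)}$ whose sum has spectrum $\gamma$ if and only if there are complex matrices with singular values $\exp\alpha^{(1)},\dots,\exp\alpha^{(s)}$ whose product has singular values $\exp\gamma$~\cite{Klyachko2}. The factors can then be chosen real~\cite[Theorem~4.2]{AMW}.

\item[(H3)] If $(J,K,L)\in\mathcal T_m$, then $(F,F,G)\in\mathcal T_{2m}$, where $F=\{2j-1:j\in J\}\cup\{2k:k\in K\}$ and $G=\{2l-1,2l:l\in L\}$~\cite[Lemma~1.18]{FFLP}.

\item[(H4)] Suppose Hermitian matrices satisfy $H'\le A_1'+\dots+A_s'$ and $H''\ge A_1''+\dots+A_s''$. Then there are Hermitian matrices with $H=A_1+\dots+A_s$ such that, for every $j$, the $j$th eigenvalue of each of them lies between the $j$th eigenvalues of its primed and doubly primed counterparts~\cite[Proposition~3.2]{BLT}.
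\end{itemize}
In Ref.~\cite{BLT} the hypotheses of (H4) are the Horn inequalities for the primed spectra and the complementary inequalities for the doubly primed ones. These follow from the two matrix inequalities by Horn's theorem and the monotonicity of eigenvalues. From (H1) and (H2) we obtain
\begin{align}\label{eq:product}
 \prod_{l\in L}\sigma_l(YZ)\le\prod_{j\in J}\sigma_j(Y)\prod_{k\in K}\sigma_k(Z)\ ,\qquad(J,K,L)\in\mathcal T_m\ ,
\end{align}
for invertible $Y$ and $Z$, and by continuity for all $Y$ and $Z$.

Finally, let $y$ and $x$ be decreasing nonnegative vectors, $y$ with $m$ entries and $x$ with at least $2m$. We write $y\lhd x$ if
\begin{align}\label{eq:relation}
 \prod_{l\in L}y_l^2\ \le\ \prod_{j\in J}x_{2j-1}\prod_{k\in K}x_{2k}\qquad\text{for all }(J,K,L)\in\mathcal T_m\ .
\end{align}
This relation is preserved when entries of $y$ are lowered or entries of $x$ are raised. It is also invariant under a common rescaling. Accordingly, the normalization $\Tr R=d$ is not used in the proofs of Propositions~\ref{prop:upper}--\ref{prop:complete}, and they apply to positive semidefinite matrices $R+I$ of any trace.

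\section{Bounds}

We begin with the constraints that hold regardless of the rank.

\begin{prop}\label{prop:upper}
The real and imaginary spectra of every state satisfy
\begin{align}\label{eq:upper}
 a\lhd r\ .
\end{align}
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:C}, $I$ is the product of $Y=R^{1/2}$ and $Z=CR^{1/2}$. The $j$th singular value of either factor is at most $\sqrt{r_j}$, while $\sigma_{2l-1}(I)=\sigma_{2l}(I)=a_l$. Let $(J,K,L)\in\mathcal T_m$. By (H3) we may apply Eq.~\eqref{eq:product} to $(F,F,G)\in\mathcal T_{2m}\subset\mathcal T_d$, which gives
\begin{align*}
 \prod_{l\in L}a_l^2=\prod_{i\in G}\sigma_i(I)\le\Big(\prod_{f\in F}\sqrt{r_f}\Big)^2=\prod_{j\in J}r_{2j-1}\prod_{k\in K}r_{2k}\ .
\end{align*}
\end{proof}

Extremal states can be assembled from the blocks
\begin{align}
 \Gamma(x,y)=\begin{pmatrix}x&-i\sqrt{xy}\\ i\sqrt{xy}&y\end{pmatrix},\qquad x,y\ge0\ ,
\end{align}
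which are positive semidefinite of rank at most one. The state
\begin{align}\label{eq:top}
 R+I=\Gamma(r_1,r_2)\oplus\dots\oplus\Gamma(r_{2m-1},r_{2m})\ ,
\end{align}
with a last diagonal entry $r_d$ appended if $d$ is odd, has rank $\lceil n/2\rceil$ and imaginary spectrum $g_l=\sqrt{r_{2l-1}r_{2l}}$. It saturates all the inequalities with $J=K=L=\{1,\dots,t\}$. We denote its imaginary part by $I_{\max}$.

A state whose rank is smaller than that of its real part cannot be real. The next proposition says how imaginary it must be.

\begin{prop}\label{prop:lower}
If a state has rank at most $n-q$ with $q\ge1$, then $2q\le n$, $a_q>0$ and
\begin{align}\label{eq:lower}
 \Big(\frac1{a_q},\dots,\frac1{a_1}\Big)\ \lhd\ \Big(\frac1{r_n},\frac1{r_{n-1}},\dots,\frac1{r_{n-2q+1}}\Big)\ .
\end{align}
\end{prop}

We first treat the case $d=n=2q$, which explains the reciprocals. Here $R+I=R^{1/2}(\id+C)R^{1/2}$ has rank at most $q$, so $C$ has at least $q$ eigenvalues $-1$. The spectrum of $C$ is symmetric about zero, and therefore $C^2=\id$. Thus $I$ is invertible and
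\begin{align}
 R^{-1}+I^{-1}=R^{-1/2}(\id+C)R^{-1/2}\ge0\ .
\end{align}
This matrix has real part $R^{-1}$ and imaginary part $I^{-1}$, and Proposition~\ref{prop:upper} applied to it is Eq.~\eqref{eq:lower}. The general case follows by compression.

\begin{proof}
The support of $R$ has a real orthonormal basis, and restricting to it removes only zero eigenvalues of $R$ and $I$. So let $R$ be invertible of size $n$. Choose a $q$-dimensional subspace $W$ of the kernel of $R+I$. Its complex conjugate $\overline W$ lies in the kernel of $R-I$. A vector in both subspaces is annihilated by $R$, so $W\cap\overline W=\{0\}$ and $2q\le n$.

The space $W+\overline W$ is invariant under conjugation. It is therefore the range of a real $n\times2q$ matrix $V$ with $V^TV=\id$. The compression $V^T(R+I)V$ is positive semidefinite, has the invertible real part $V^TRV$, and vanishes on the $q$-dimensional space $V^TW$. By the special case, its spectra $\tilde r$ and $\tilde a$ satisfy $\tilde a_q>0$ and
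\begin{align*}
 (1/\tilde a_q,\dots,1/\tilde a_1)\lhd(1/\tilde r_{2q},\dots,1/\tilde r_1)\ .
\end{align*}
Cauchy interlacing gives $\tilde a_l\le a_l$ and $\tilde r_j\ge r_{n-2q+j}$. Hence $a_q>0$, and passing to Eq.~\eqref{eq:lower} lowers the left vector and raises the right one.
\end{proof}

The counterpart of Eq.~\eqref{eq:top} pairs the $2q$ smallest nonzero eigenvalues in a nested way,
\begin{align}\label{eq:bottom}
 R+I=\diag(r_1,\dots,r_{n-2q})\oplus\bigoplus_{l=1}^q\Gamma(r_{n-2q+l},r_{n+1-l})\oplus0_{d-n}\ .
\end{align}
This state has rank $n-q$. Its imaginary part, which we call $I_{\min}$, has the positive eigenvalues $h_l=\sqrt{r_{n-2q+l}\,r_{n+1-l}}$, $1\le l\le q$. For $q=0$ we have $I_{\min}=0$.

We will use Eq.~\eqref{eq:lower} in the following form. Taking logarithms, applying (H1) and reversing all signs, we obtain Hermitian $q\times q$ matrices with
\begin{align}\label{eq:reverse}
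 H_0\ge A_0+B_0\ .
\end{align}
The eigenvalues of $H_0$ are $\log a_1,\dots,\log a_q$. The numbers $\frac12\log r_j$ with $n-2q<j\le n$ are distributed alternately between the two summands. We name these so that $A_0$ receives the odd $j$ and $B_0$ the even $j$.

\begin{coro}\label{coro:norms}
Fix a real spectrum $r$, an integer $0\le q\le n/2$ and a unitarily invariant norm. On the states with real spectrum $r$ and rank at most $n-q$, the norm of the imaginary part takes exactly the values
\begin{align}\label{eq:norms}
 \|I_{\min}\|\le\|I\|\le\|I_{\max}\|\ .
\end{align}
\end{coro}

\begin{proof}
We use the standard fact that weak log-majorization of singular values implies the corresponding inequality for every unitarily invariant norm~\cite{Bhatia}. The triples $J=K=L=\{1,\dots,t\}$ in Eq.~\eqref{eq:upper} say that $a$ is weakly log-majorized by $g$, which gives the upper bound.

For the lower bound let $q\ge1$. By Lidskii's theorem~\cite{Bhatia}, the spectrum of $A_0+B_0$ majorizes the sum of the decreasingly ordered spectrum of $A_0$ and the increasingly ordered spectrum of $B_0$. The entries of this sum are the numbers $\log h_l$. By Eq.~\eqref{eq:reverse}, $h$ is therefore weakly log-majorized by $(a_1,\dots,a_q)$.

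The endpoints are attained by the states~\eqref{eq:top} and~\eqref{eq:bottom}. Up to a real orthogonal change of basis, the states in question are exactly those with $R=\diag(r)$ and $C=O(\bigoplus_lc_l\sigma_Y)O^T$. Here $\sigma_Y$ is the imaginary Pauli matrix, a zero is appended to the direct sum for odd $n$, $c_1=\dots=c_q=1$, and the other $c_l$ lie in $[0,1]$. We may take $O\in SO(n)$, because reversing the sign of one basis vector changes neither $R$ nor $\|I\|$. This parameter set is connected, so all intermediate values occur.
\end{proof}

For the Hilbert--Schmidt norm the upper bound reads
\begin{align}\label{eq:HS}
 \SI^2\ \le\ 1+\SR^2-\frac1d\sum_{l=1}^m(r_{2l-1}-r_{2l})^2-\frac\epsilon d\,r_d^2\ ,
\end{align}
and it is attained for every $r$. Dropping the last two terms gives Eq.~\eqref{eq:MLSquad}. Keeping the last one and inserting the estimate $r_d\ge1-\sqrt{d-1}\,\SR$ of Ref.~\cite{MLS} gives Eq.~\eqref{eq:MLSlin}.

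We now show that no constraint has been missed.

\begin{prop}\label{prop:complete}
Let $r\in\mathbb R^d$ and $a\in\mathbb R^m$ be decreasing and nonnegative with $\sum_jr_j=d$, let $n$ be the number of nonzero entries of $r$, and let $p\in\mathbb R^d$.
\begin{itemize}
\item[(i)] A state with coordinates $(p,r,a)$ exists if and only if $p$ is majorized by $r$ and $a\lhd r$.
\item[(ii)] For an integer $q\ge1$, such a state can be chosen of rank at most $n-q$ if and only if, in addition, $2q\le n$, $a_q>0$ and Eq.~\eqref{eq:lower} holds.
\end{itemize}
\end{prop}

\begin{proof}
Real orthogonal transformations preserve $r$, $a$ and the rank. By the Schur--Horn theorem, the diagonals they can give to $R$ are exactly the vectors majorized by $r$~\cite{Horn54}. Together with Propositions~\ref{prop:upper} and~\ref{prop:lower} this proves necessity, and it allows us to ignore $p$ in the proof of sufficiency. We treat (i) as the case $q=0$.

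\emph{Removing zeros.} The triple $(\{1\},\{l\},\{l\})$ gives $a_l^2\le r_1r_{2l}$, so $a_l=0$ for $2l>n$. The first $n$ entries of $r$ and the first $\lfloor n/2\rfloor$ entries of $a$ still satisfy the inequalities. It suffices to realize them by an $n\times n$ matrix and to pad it with zeros. The case $n=1$ is trivial, so we drop the normalization and assume $n=d\ge2$.

If $a$ has vanishing entries, replace them by a small $\delta>0$. This preserves $a\lhd r$, whose right-hand sides are now positive, and it does not affect Eq.~\eqref{eq:lower}. The positive semidefinite matrices of given trace and rank at most $d-q$ form a compact set on which the spectra are continuous, so we can let $\delta\to0$ at the end. We therefore assume $a_m>0$.

\emph{Combining the two families.} For $1\le j\le m$ put
\begin{align*}
 \alpha_j'=\tfrac12\log r_{2j-1}\ ,\qquad
 \alpha_j''=\tfrac12\log r_{2j-1+2\epsilon}\ ,\qquad
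 \beta_j=\tfrac12\log r_{2j}\ ,\qquad
 \gamma_j=\log a_j\ .
\end{align*}
By $a\lhd r$ and (H1) there are Hermitian matrices $H',A',B'$ with spectra $\gamma,\alpha',\beta$ such that
\begin{align*}
 H'\le A'+N'+B'\ ,\qquad N'=0\ .
\end{align*}
For either parity of $d$, the last $q$ entries of $\alpha''$ and of $\beta$ are the eigenvalues of $A_0$ and of $B_0$ in Eq.~\eqref{eq:reverse}. Append diagonal blocks of size $m-q$ to $H_0,A_0,B_0$ to obtain matrices $H'',A'',B''$ with spectra $\gamma,\alpha'',\beta$. For $q=0$ only the diagonal blocks are present. If $\tau>0$ is large enough, then
\begin{align*}
 H''\ge A''+N''+B''\ ,\qquad N''=0_q\oplus(-\tau\id_{m-q})\ .
\end{align*}
Now (H4) provides Hermitian matrices $H=A+N+B$ with respective spectra $\gamma,\alpha,\nu,\beta$, where
\begin{align}\label{eq:between}
 \alpha_j''\le\alpha_j\le\alpha_j'\ ,\qquad \nu_j\le0\ ,\qquad\nu_1=\dots=\nu_q=0\ .
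\end{align}

\emph{Constructing the state.} By (H2) there are three real matrices with singular values $\exp\alpha$, $\exp\nu$ and $\exp\beta$ whose product has singular values $a$. Insert real singular value decompositions of the two outer factors and absorb the inner orthogonal matrices into the middle factor. This gives a real matrix $M_0$ with singular values $\exp\nu$ such that $\Delta M_0Q$ has singular values $a$, where
\begin{align*}
 \Delta=\diag(e^{\alpha_1},\dots,e^{\alpha_m})\ ,\qquad Q=\diag(\sqrt{r_2},\sqrt{r_4},\dots,\sqrt{r_{2m}})\ .
\end{align*}
Let $P=\diag(\sqrt{r_1},\sqrt{r_3},\dots)$, which has size $m+\epsilon$. There is a real $(m+\epsilon)\times m$ matrix $V$ with
\begin{align*}
 V^TV=\id\ ,\qquad V^TP^2V=\Delta^2\ .
\end{align*}
Indeed, for even $d$ Eq.~\eqref{eq:between} gives $\Delta=P$. For odd $d$ it gives $r_{2j-1}\ge e^{2\alpha_j}\ge r_{2j+1}$. By the converse of Cauchy interlacing~\cite{FanPall}, $\Delta^2$ is then a principal submatrix of a real symmetric matrix with the spectrum of $P^2$, which yields $V$.

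Put $M=VM_0$. It has singular values $\exp\nu$, and $PMQ$ has singular values $a$ because $(PMQ)^TPMQ=(\Delta M_0Q)^T\Delta M_0Q$. Define
\begin{align}\label{eq:normalform}
 R+I=\begin{pmatrix}P&0\\0&Q\end{pmatrix}
 \begin{pmatrix}\id&-iM\\ iM^T&\id\end{pmatrix}
 \begin{pmatrix}P&0\\0&Q\end{pmatrix}
 =\begin{pmatrix}P^2&-iPMQ\\ iQM^TP&Q^2\end{pmatrix}.
\end{align}
Its real spectrum is $r$ and its imaginary spectrum is $a$. The middle factor has eigenvalues $1\pm e^{\nu_j}$, and one further eigenvalue $1$ if $d$ is odd. By Eq.~\eqref{eq:between} they are nonnegative and at least $q$ of them vanish. Hence $R+I$ is positive semidefinite of rank at most $d-q$.
\end{proof}

In low dimensions the conditions are short. For $d=2,3$ the relation $a\lhd r$ is $a_1^2\le r_1r_2$, and for $d=4,5$ it is
\begin{align}\label{eq:d45}
 a_1^2\le r_1r_2\ ,\qquad a_2^2\le\min(r_1r_4,\,r_2r_3)\ ,\qquad a_1^2a_2^2\le r_1r_2r_3r_4\ .
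\end{align}
For $q=1$, Eq.~\eqref{eq:lower} is the single inequality $a_1^2\ge r_{n-1}r_n$ in every dimension. For $d=n=5$ and rank three it is
\begin{align}
 a_2^2\ge r_4r_5\ ,\qquad a_1^2\ge\max(r_2r_5,\,r_3r_4)\ ,\qquad a_1^2a_2^2\ge r_2r_3r_4r_5\ .
\end{align}

These constraints are strictly stronger than all norm bounds taken together. Consider $d=4$, $r=(5/2,1/2,1/2,1/2)$ and $a=(3/5,3/5)$. The lengths $\SR^2=3/4$ and $\SI^2=9/25$ satisfy Eqs.~\eqref{eq:MLS} strictly. Moreover $a$ is weakly majorized by $g=(\sqrt5/2,1/2)$, so Eq.~\eqref{eq:norms} with $q=0$ holds in every unitarily invariant norm. Yet no state has these spectra, because $a_2^2>r_2r_3$.

\section{Bloch ball for a qudit of bounded rank}

The spectral description shows how far the difference between even and odd dimensions extends. The inequalities $a\lhd r$ are the same for $d=2m$ and $d=2m+1$, and they do not contain $r_{2m+1}$. By Proposition~\ref{prop:complete}, every pair $(r,a)$ in odd dimension is therefore realized by the direct sum of an even-dimensional block and a single real level of weight $r_d$. The loss of this weight produces the linear bound of Ref.~\cite{MLS}. We now see that, without a rank bound, it is the only effect of parity on the pair of spectra.

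We next ask which part of the three-dimensional model is occupied by the states of rank at most $\kappa$. Their purity is at least $1/\kappa$, which removes a ball around the origin. For $\kappa>d/2$ more is removed.

\begin{prop}\label{prop:model}
Let $1\le\kappa<d$ and $z=d-\kappa$. Nonnegative numbers $\SD,\SX,\SI$ belong to a state of rank at most $\kappa$ if and only if they satisfy Eqs.~\eqref{eq:MLS} and
\begin{subequations}\label{eq:cavity}
\begin{align}
 \SR^2+\SI^2&\ge z/\kappa\ ,\label{eq:ball}\\
 \sqrt{d-2z}\,\SR+\sqrt d\,\SI&\ge\sqrt{2z}\ .\label{eq:cone}
\end{align}
\end{subequations}
Inequality~\eqref{eq:cone} is required only if $2z<d$ and $\sqrt{d-2z}\,\SI\ge\sqrt d\,\SR$.
\end{prop}

\begin{proof}
Put $\ell=\SR^2+\SI^2=d\Tr\rho^2-1$. Then Eq.~\eqref{eq:ball} is the bound $\Tr\rho^2\ge1/\kappa$. To prove Eq.~\eqref{eq:cone}, let $\Pi$ project onto a $z$-dimensional subspace of the kernel of $\rho$. Let $u$ and $v$ be the Hilbert--Schmidt norms of the real and imaginary parts of $\Pi-z\id/d$. From $\Tr\Pi\rho=0$ and the Cauchy--Schwarz inequality we get
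\begin{align*}
 z\le\sqrt d\,(u\SR+v\SI)\ .
\end{align*}
Moreover $u^2+v^2=z\kappa/d$ and $z-2v^2=\Tr\Pi\Pi^T\ge0$. For $2z<d$ the point $(u,v)$ thus lies on a circular arc that starts on the $u$-axis and ends at $\sqrt{z/(2d)}\,(\sqrt{d-2z},\sqrt d)$. Under the stated condition the polar angle of $(\SR,\SI)$ is at least that of this endpoint. The scalar product $u\SR+v\SI$ is then largest at the endpoint, which gives Eq.~\eqref{eq:cone}.

For the converse we make two observations. First, the vectors with entries $p_j=1+t(r_j-1)$, $0\le t\le1$, are majorized by $r$ and have $\SD=t\SR$. Every splitting of $\SR$ into $\SD$ and $\SX$ is therefore available. Second, any state can be diagonalized along a continuous path of unitaries, which preserves its rank and $\ell$ and takes $\SI$ to zero. It thus suffices to find, for each $\ell\in[z/\kappa,d-1]$, a state of rank at most $\kappa$ such that the inequalities exclude all larger values of $\SI$ at the same $\ell$.

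Let $\mu=\min(\kappa,m)$. Direct sums of $\mu$ blocks $\Gamma(x_j,x_j)$ with $\sum_j2x_j=d$, padded with zeros, saturate Eq.~\eqref{eq:MLSquad} and cover $d/\mu-1\le\ell\le d-1$. This is the whole range if $\kappa\le m$.

Let now $\kappa>m$, so that $2z<d$. For $2s<d$ the states
\begin{align}\label{eq:family}
 R+I=\Gamma(x,x)^{\oplus s}\oplus\frac{d-2sx}{d-2s}\,\id_{d-2s}\ ,\qquad0\le x\le\frac d{2s}\ ,
\end{align}
have rank at most $d-s$ and lengths $\SI=x\sqrt{2s/d}$ and $\SR=|1-x|\sqrt{2s/(d-2s)}$. Three ranges of $\ell$ remain.

The range $2m/d\le\ell<d/m-1$ is empty for even $d$. For odd $d$ it is covered by Eq.~\eqref{eq:family} with $s=m$ and $1\le x\le d/(d-1)$. These are the states of Ref.~\cite{MLS} that saturate Eq.~\eqref{eq:MLSlin}.

The range $2z/d\le\ell\le2m/d$ is covered by the states with $R=\id$, $a_1=\dots=a_z=1$ and the other $a_l$ in $[0,1]$. They have rank at most $\kappa$ and $\SR=0$, so $\SI$ cannot be increased at fixed $\ell$.

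The range $z/\kappa\le\ell\le2z/d$ is covered by Eq.~\eqref{eq:family} with $s=z$ and $d/(2\kappa)\le x\le1$. These states satisfy $\sqrt{d-2z}\,\SI\ge\sqrt d\,\SR$ and saturate Eq.~\eqref{eq:cone}.

Increasing $\SI$ at fixed $\ell$ lowers $\SR$ and preserves the side conditions of Eqs.~\eqref{eq:MLSlin} and~\eqref{eq:cone}. It clearly violates a saturated bound~\eqref{eq:MLSquad} or~\eqref{eq:MLSlin}. It also violates a saturated bound~\eqref{eq:cone}, because it turns $(\SR,\SI)$ further away from the direction $(\sqrt{d-2z},\sqrt d)$.
\end{proof}

A rank bound thus cuts a cavity out of the model of Ref.~\cite{MLS}. For $\kappa\le d/2$ the cavity is bounded by a sphere. For $\kappa>d/2$ the sphere is capped by a tangent cone with apex at $\SI=\sqrt{2z/d}$, so conical boundaries occur in even dimensions too. For odd $d$ and $\kappa=(d+1)/2$ this cone is $\sqrt d\,\SI=\sqrt{d-1}-\SR$. It is the second half of the double cone defined by Eq.~\eqref{eq:MLSlin}.

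Equations~\eqref{eq:MLS} are only necessary for positivity, but the case $z=1$ supplies a sufficient condition in the same coordinates. A Hermitian matrix of unit trace that violates Eqs.~\eqref{eq:cavity} for $z=1$ is positive definite. Indeed, the violation persists along the segment joining the matrix to $\id/d$, so this segment never meets the boundary of the state space. The condition is optimal, since every other point of the model is attained by a singular state.

\section{Relevant Connections}

The length $\SI$ is not a monotone of the resource theory of imaginarity, whereas the robustness $\mathcal I(\rho)=\|I\|_1/d$ is one~\cite{Wu,MLS}. Corollary~\ref{coro:norms} gives its exact range for a given real spectrum and rank at most $n-q$,
\begin{align}
 \frac2d\sum_{l=1}^q\sqrt{r_{n-2q+l}\,r_{n+1-l}}\ \le\ \mathcal I\ \le\ 1-\frac1d\sum_{l=1}^m\big(\sqrt{r_{2l-1}}-\sqrt{r_{2l}}\big)^2-\frac\epsilon d\,r_d\ .
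\end{align}
The bound $\mathcal I\le1-1/d+\sqrt{d-1}\,\SR/d$ stated in Ref.~\cite{MLS} for odd $d$ follows by discarding the sum on the right and estimating $r_d$ as before.

A second connection is to Gaussian states. The symplectic eigenvalues of a real positive definite $2m\times2m$ matrix $\Sigma$ are the positive eigenvalues of $\Sigma^{1/2}\Omega\Sigma^{1/2}$, where $\Omega=\sigma_Y^{\oplus m}$. Bhatia and Jain related them to the ordinary eigenvalues by log-majorization and interlacing inequalities~\cite{BhatiaJain}, and Avagyan studied when the ordinary spectrum of a covariance matrix fixes its thermal and squeezing parameters~\cite{Avagyan}. Our result gives the complete relation.

\begin{coro}
Decreasing positive vectors $r\in\mathbb R^{2m}$ and $a\in\mathbb R^m$ are the ordinary and symplectic spectra of a real positive definite matrix if and only if $a\lhd r$ and $\prod_la_l^2=\prod_jr_j$.
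\end{coro}

\begin{proof}
For necessity, apply Proposition~\ref{prop:upper} to $\Sigma^{1/2}(\id+\Omega)\Sigma^{1/2}\ge0$ and take the determinant of its imaginary part. Conversely, Proposition~\ref{prop:complete} gives $R+I\ge0$ with spectra $r$ and $a$. The contraction $C$ of Eq.~\eqref{eq:C} has $|\det C|=1$, so its eigenvalues are $\pm1$ and $C=O\Omega O^T$ with $O$ real orthogonal. Then $\Sigma=O^TRO$ satisfies $\Sigma^{1/2}\Omega\Sigma^{1/2}=O^TIO$.
\end{proof}

The rank condition has a direct meaning for the quantum geometric tensor. For a $d$-parameter family of pure states in $\mathbb C^{\kappa+1}$, this tensor is the Gram matrix of $d$ tangent vectors in a space of dimension $\kappa$, and at a given point any such Gram matrix can occur. Its real part is the quantum metric and its imaginary part is, up to a constant factor, the Berry curvature. Proposition~\ref{prop:complete} therefore lists all pointwise constraints between the eigenvalues of these two matrices for a single band in a model with $\kappa+1$ bands. For $d=2$, Eq.~\eqref{eq:upper} is Roy's determinant inequality~\cite{Roy}.

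\section{Conclusion}

We have determined which diagonals, real spectra and imaginary spectra can belong to one quantum state, in every dimension and under every bound on the rank. Positivity gives one family of multiplicative Horn inequalities, and a rank bound gives the same family for the reciprocal spectra. Every admissible pair of spectra is realized by the block form~\eqref{eq:normalform} or a limit of it, padded with zeros if necessary. The bounds of Ref.~\cite{MLS} follow from the simplest of these inequalities, and their model extends to one for each rank.

Two questions remain open. We have not determined which of the inequalities in Eq.~\eqref{eq:relation} are redundant. Moreover, our coordinates control the purity and the rank of $\rho$ but not its individual eigenvalues, and it would be interesting to describe the spectra of $\rho$, $R$ and $I$ jointly.

\end{document}
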